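\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dreg}{\mathcal G_{n,\Delta}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calX}{\mathcal X}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
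\DeclareMathOperator{\df}{def}

\title{The Euclidean embedding threshold of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $3\le\Delta\le n^c$, where $c>0$ is a universal constant. We show that, with high probability, the least dimension of a Euclidean space containing a geometric copy of the uniform random $\Delta$--regular graph on $n$ vertices is of order $\Delta\log n$. This answers a question of Altschuler and Tikhomirov. As a consequence, the dimension in the Johnson--Lindenstrauss lemma is optimal even for maps which are only required to keep the short distances of a two-distance set shorter than the long ones. The proof combines a stochastic localization of spherical codes with a compression argument.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{geometric embedding} of a graph $G$ on $[n]$ into a normed space is a family of distinct points $\xi_1,\dots,\xi_n$, two of which are within distance one exactly when the corresponding vertices are adjacent. The least dimension of a Euclidean space admitting such a family is the \emph{sphericity} $\Sph(G)$. This parameter goes back to Maehara \cite{Maehara}; see \cite[Section~3]{BL} for an overview.

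Altschuler and Tikhomirov \cite{AT} proved that, for fixed $\Delta\ge3$, a uniform random $\Delta$--regular graph on $n$ vertices with high probability has no geometric embedding into any normed space of dimension at most $c\log n$. They left open how the threshold behaves as the degree grows, and pointed out that this is unknown already for the Euclidean norm.

\begin{problem}
Find the order of magnitude of the sphericity of a random $\Delta$--regular graph on $n$ vertices, as a function of both $n$ and $\Delta$.
\end{problem}

An upper bound is supplied by Frankl and Maehara \cite{FM}. They deduced from the Johnson--Lindenstrauss lemma \cite{JL} that $\Sph(G)=O(\lambda_n^2\log n)$, where $\lambda_n$ is the least eigenvalue of the adjacency matrix. For random regular graphs this is $O(\Delta\log n)$.

There are three standard routes to a lower bound. The first is to count sign patterns of polynomials, as was done for dense graphs in \cite{RRS}. This gives $\Omega(\Delta)$. It cannot give more, since it applies equally to the sign rank of the adjacency matrix, which is $O(\Delta)$ by a construction with neighborly polytopes \cite{AFR}.

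The second route uses the spectral gap, which forces most of the points to form a spherical code with inner products $O(\Delta^{-1/2})$. The known bounds for such codes \cite{Alon} lead to $\Omega(\Delta\log n/\log\Delta)$. Whether the logarithmic loss in those bounds is necessary is a well-known open problem of coding theory.

The third route is to discretize the embedding and count. In this way Larsen and Nelson \cite{LN} proved that the Johnson--Lindenstrauss lemma is optimal (see also \cite{AK,JT}). The method needs a margin between the distances to be told apart, and a geometric embedding is not required to have any.

\medskip
The purpose of this article is to prove the matching lower bound.

\begin{theorem}[Main result]\label{thm:main}
There are universal constants $c,C>0$ with the following property. Let $3\le\Delta=\Delta(n)\le n^c$ with $\Delta n$ even, and let $G$ be a uniform random $\Delta$--regular graph on $n$ vertices. Then, with probability $1-o(1)$,
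\[
c\,\Delta\log n\le \Sph(G)\le C\,\Delta\log n .
\]
\end{theorem}

The theorem implies that the margin can be dropped from the result of Larsen and Nelson, for distortions $1+t$ with $t\ge n^{-c}$.

\begin{corollary}[Dimension reduction without a margin]\label{cor:JL}
There is a universal constant $c>0$ such that for $n^{-c}\le t\le c$ there exists an $n$--point subset of $\ell_2$, with all distances equal to $1$ or $1+t$, having the following property. If a map from this set to $\ell_2^d$ makes every pair at distance $1$ strictly closer than every pair at distance $1+t$, then $d\ge c\,t^{-2}\log n$.
\end{corollary}

The proof has a geometric part and an entropic part. The geometric part (Section~\ref{sec:loc}) shows that a large spherical code is far from neighborly: a linear functional which is non-negative on the code, and has a substantial mean, cannot be small on a random sample of size $Cd/\log n$. In the entropic part (Section~\ref{sec:pf}) we use this to describe a vertex, up to a small error, by far fewer than $\Delta$ points lying at distance nearly one from it. Repeating this compression removes almost all information about the graph from the embedding while keeping the edges short, which leads to a contradiction. The argument bypasses the coding problem mentioned above and does not settle it.

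\begin{remark}
Unlike the bound of \cite{AT}, the factor $\Delta$ cannot hold for all norms at once. Take unit vectors $\xi_i$ in dimension $O(\log n)$ with $|\langle\xi_i,\xi_j\rangle|\le .1$ for $i\ne j$. Let the unit ball be the convex hull of $\frac12B_2$ and the vectors $\pm(\xi_i-\xi_j)$, $i\sim j$. For a non-edge $\{i,j\}$, the functional $\langle\xi_i-\xi_j,\cdot\rangle$ is at most $1.3$ on this ball and at least $1.8$ at $\xi_i-\xi_j$. So every graph embeds into some normed space of dimension $O(\log n)$.
\end{remark}

\begin{remark}
We have not tried to optimize the exponent $c$. The proof does not cover degrees close to $n$.
\end{remark}

Throughout, $c$ and $C$ denote positive universal constants which may change from line to line, and $|\cdot|$ is the Euclidean norm. We write $H$, $I$ and $\KL$ for entropy, mutual information and relative entropy, and $t_\pm=\max(\pm t,0)$.

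\section{Spectral estimates, and geometric embeddings}

This section collects consequences of known results. Let $\dreg$ be the set of simple $\Delta$--regular graphs on $[n]$.

\begin{lemma}[\cite{CGJ}]\label{lem:spec}
There is a universal constant $C_*$ such that, for $3\le\Delta\le n^{2/3}$, the adjacency eigenvalues of a uniform element of $\dreg$ satisfy, with probability at least $1-1/n$,
\begin{equation}\label{eq:spec}
\max(\lambda_2,-\lambda_n)\le C_*\sqrt\Delta .
\end{equation}
\end{lemma}

If $G$ satisfies \eqref{eq:spec} and $0<\beta\le(C_*\sqrt\Delta)^{-1}$, then $I+\beta A_G$ is the Gram matrix of $n$ unit vectors. Their squared distances are $2-2\beta$ on edges and $2$ on non-edges. Taking the largest $\beta$ and applying the Johnson--Lindenstrauss lemma gives the upper bound in Theorem~\ref{thm:main}; this is the argument of \cite{FM}.

The same configuration, rescaled, yields Corollary~\ref{cor:JL}. Take $\beta=1-(1+t)^{-2}$ and the largest even $\Delta$ with $\beta\le(C_*\sqrt\Delta)^{-1}$. Let $G$ satisfy both \eqref{eq:spec} and the lower bound of the theorem. After a dilation and a small perturbation, any map as in the corollary is a geometric embedding of $G$.

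We will need the following form of the bound for spherical codes (compare \cite{Welch,Alon}).

\begin{lemma}\label{lem:moments}
Let $z,z'$ be independent and identically distributed in the unit ball of $\RR^d$, and let $\rho=\langle z,z'\rangle$. Suppose that $t>0$, $j\ge3$ is odd, and $\PP\{\rho>t\}\le t^j$. Then $\|\rho\|_{L^j}\le4t$. If moreover $|z|\ge1/4$ almost surely, then $t\ge c\sqrt{j/(d+j)}$.
\end{lemma}

\begin{proof}
Since $\EE\rho^j=|\EE z^{\otimes j}|^2\ge0$, we have $\EE|\rho|^j\le2\EE\rho_+^j\le4t^j$. Let $i=(j-1)/2$. The second moment matrix of $z^{\otimes i}$ has squared Hilbert--Schmidt norm $\EE\rho^{2i}$, trace at least $16^{-i}$, and rank at most $\binom{d+i-1}{i}\le(e(d+i)/i)^i$. The second assertion follows by Cauchy--Schwarz.
\end{proof}

\section{Construction of the localization scheme}\label{sec:loc}

The goal of this section is to show that the mean of a small random sample from a spherical code lies, up to a small error, deep inside the cone generated by the code. We couple the code to a Brownian motion by Eldan's stochastic localization \cite{Eldan}, viewed as a filtering problem \cite{EM}. Additional discrete observations keep the third moments small along the way.

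In this section $M$ is an integer exceeding a large universal constant, $p\ge C_0\log M$ for a large universal constant $C_0$, and $D\le Mp$. We set
\[
\tau:=M^{-.45},\qquad \kappa:=M^{-.44}/p,\qquad \theta:=M^{-1.01}/p .
\]
A \emph{measure} means a finitely supported probability measure on the unit ball of $\RR^D$.

\begin{definition}[Codes]
A measure $\mu$ is a \emph{$q$--code} if $\mu^{\otimes2}\{\langle z,z'\rangle>M^{-.46}\}<e^{-q}$.
\end{definition}

\begin{definition}[Balanced measures]
Let $Q=Q(\mu):=\theta I+\int zz^{\mathsf T}d\mu$. The measure $\mu$ is \emph{balanced} if $\langle z,Q^{-1}z\rangle\le Mp/200$ on its support.
\end{definition}

\begin{proposition}[Samples from a code]\label{prop:sample}
Let $\mu$ be a balanced $8p$--code with mean $a$, and let $\bar z$ be the average of $M$ independent samples from $\mu$. Then
\[
\EE\dist(2\bar z-a,\,Z)\le CM^{-.505},\qquad\text{where}\quad Z:=\Big\{\int h(z)\,z\,d\mu(z):\ 0\le h\le e^{6p}\Big\}.
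\]
\end{proposition}

The error is polynomially smaller than the trivial bound $M^{-1/2}$, although the sample may be much smaller than the dimension. We start with an inequality for polynomials on a code.

\begin{lemma}[Polynomials on codes]\label{lem:poly}
Let $k\ge C$ be an integer. Let $z,z'$ be independent copies of a finitely valued random vector with $|z|\le2$ and $\PP\{|\langle z,z'\rangle|>\tau\}\le\tau^{10k}$. Then every homogeneous polynomial $f$ of degree $m\in\{2,3\}$ satisfies
\[
\EE f(z)\le C\,\EE\calD(z),\qquad\text{where}\quad \calD(z)^2:=k\sum_{i=1}^m(\tau/k)^i\,\|\nabla^if(z)\|_{\HS}^2 .
\]
\end{lemma}

\begin{proof}
Let $K$ be a large constant. It suffices to show that, for every $h>0$, the event $\{h\le f<2h,\ f\ge K\calD\}$ has probability less than $\tau^k$. Indeed, summing over dyadic $h$ then gives
\[
\EE f\le K\,\EE\calD+C\tau^k\|\nabla^mf\|_{\HS}\le(K+1)\,\EE\calD .
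\]

Suppose the claim fails. Rescaling $f$, we may take $h=1$. Condition on the event, replace $z$ by $f(z)^{-1/m}z$, and append a coordinate equal to $\sqrt{2\tau}$, on which $f$ does not depend. The new vector satisfies $f(z)=1$ and $\calD(z)\le2/K$. Further, $\rho:=\langle z,z'\rangle$ is bounded by $5$ in absolute value, and lies in $[\tau,3\tau]$ outside an event of probability $\tau^{8k}$. Hence, for $j+i\le2k$,
\begin{equation}\label{eq:ratio}
0<\tfrac12\tau^i\,\EE\rho^j\le\EE\rho^{j+i}\le\EE|\rho|^{j+i}\le2(3\tau)^i\,\EE\rho^j .
\end{equation}

Equip polynomials with the Fischer inner product $\langle F,F'\rangle=(F(\partial)F')(0)$, for which multiplication by $f$ is adjoint to $f(\partial)$. The Leibniz rule gives the Newman--Shapiro identity \cite{NS}
\[
\|fF\|^2=\sum_\alpha\frac1{\alpha!}\,\big\|(\partial^\alpha f)(\partial)F\big\|^2 .
\]
Let $F_j:=\EE\langle z,\cdot\rangle^j/j!$ and $N_j:=\|F_j\|^2=\EE\rho^j/j!$. Since $f(z)=1$, we have $f(\partial)F_{j+m}=F_j$. Therefore $N_{j+m}=\langle F_{j+2m},fF_{j+m}\rangle$. For $k/100\le j\le k$, Cauchy--Schwarz and \eqref{eq:ratio} give
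\[
\frac{N_{j+m}^2}{N_{j+2m}}\le\|fF_{j+m}\|^2
=N_j+\sum_{i=1}^m\frac{\EE\big[\langle\nabla^if(z),\nabla^if(z')\rangle\rho^{j+i}\big]}{i!\,(j+i)!}
\le N_j\Big(1+\frac{C}{K^2k}\Big).
\]
So, as $j$ runs through $[k/100,k]$ in steps of $m$, the ratio $N_{j+m}/N_j$ decreases by a factor of at most $e^{C/K^2}<2$. But by \eqref{eq:ratio} this ratio lies between $\frac12(\tau/(j+m))^m$ and $2(3\tau/j)^m$, so it decreases by a factor larger than $2$. This is a contradiction.
\end{proof}

\begin{definition}[Regular measures]
For a measure $\mu$ with mean $a$, write $\hat z=z-a$. Let $\Sigma:=\int\hat z\hat z^{\mathsf T}d\mu$ and $T:=\int\hat z^{\otimes3}d\mu$, and let $\Gamma$ be the covariance operator of $\hat z\hat z^{\mathsf T}$. Say that $\mu$ is \emph{regular} if $\|\Sigma\|_{\op}<\kappa$ and $\|\Gamma\|_{\op}<\kappa^2$.
\end{definition}

\begin{definition}[Potential]
With the maximum taken over symmetric matrices, set
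\[
\Psi(S):=\max_{\|V\|_{\op}\le2}\big(2\langle V,S\rangle-\|V\|_{\HS}^2\big),\qquad
\Phi(\mu):=5|a|^2/\kappa+\Psi(\Sigma/\kappa).
\]
Note that $0\le\Phi\le C/\kappa$.
\end{definition}

\begin{lemma}\label{lem:reg}
Let $\mu$ be a measure.
\begin{enumerate}
\item (Size of the potential) If $\mu$ is a $p$--code, then $|a|^2\le\tau$ and $\Phi(\mu)\le C\tau/\kappa=CM^{-.01}p$.
\item (Small moments) If $\mu$ is a regular $p$--code, then $\|\Sigma\|_{\HS}^2\le C\tau\kappa$ and $\|T\|_{\HS}^2\le C\tau\kappa^2$.
\item (Efficient splitting) The function $\Phi$ is convex. If $\mu$ is not regular, there is a set $S$ with $\pi:=\mu(S)\in[e^{-p},1-e^{-p}]$ and
\[
\pi\,\Phi(\mu(\cdot|S))+(1-\pi)\,\Phi(\mu(\cdot|S^c))\ge\Phi(\mu)+c\,H(\pi,1-\pi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Proof of claim 1.} We have $|a|^2=\EE\langle z,z'\rangle\le M^{-.46}+e^{-p}\le\tau$. Let $j$ be the largest odd integer not exceeding $p/\log M$, and let $k=\lfloor j/1000\rfloor$. Note that $\tau/k\le\kappa$. By Lemma~\ref{lem:moments} and Jensen's inequality, $\|\langle\hat z,\hat z'\rangle\|_{L^j}\le16M^{-.46}$. Thus
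\[
\PP\{|\langle\hat z,\hat z'\rangle|>\tau\}\le(16M^{-.01})^j\le\tau^{10k},
\]
and Lemma~\ref{lem:poly} applies to $\hat z$. Take $f(z)=\langle z,Vz\rangle$ with $0\preceq V\preceq2I$. Since $|Vz|^2\le2f(z)$, we get $\langle V,\Sigma\rangle^2\le C\tau\langle V,\Sigma\rangle+C\tau^2\|V\|_{\HS}^2/k$, and so
\[
\langle V,\Sigma\rangle\le C\tau+C\sqrt{\tau\kappa}\,\|V\|_{\HS}.
\]
The maximum defining $\Psi(\Sigma/\kappa)$ is attained at such a $V$, and is therefore at most $C\tau/\kappa$.

\smallskip
\textbf{Proof of claim 2.} For a regular measure $\Psi(\Sigma/\kappa)=\|\Sigma\|_{\HS}^2/\kappa^2$, which gives the first bound. Regularity also gives
\[
\EE\|T(\hat z)\|_{\HS}^2\le\kappa\|T\|_{\HS}^2,\qquad
\EE|T(\hat z,\hat z)|^2\le\kappa^2\|T\|_{\HS}^2+|\EE\,T(\hat z,\hat z)|^2 .
\]
For a unit vector $v$, the number $\langle v,\EE\,T(\hat z,\hat z)\rangle$ is the covariance of $\langle v,\hat z\rangle$ and $\langle\hat z,\Sigma\hat z\rangle$. Its square is at most $\kappa\cdot\kappa^2\|\Sigma\|_{\HS}^2\le C\tau\kappa^4$. Lemma~\ref{lem:poly} with $f(z)=\langle T,z^{\otimes3}\rangle$ now yields
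\[
\|T\|_{\HS}^4\le C\tau\kappa^2\|T\|_{\HS}^2+C\tau^2\kappa^4,
\]
which proves the claim.

\smallskip
\textbf{Proof of claim 3.} Dilate the space by $\kappa^{-1/2}$, so that $\kappa$ is replaced by $1$. Let $\mu'$ be a random measure with expectation $\mu$. Put $b=\int\hat z\,d\mu'$ and $Y=\int\hat z\hat z^{\mathsf T}d\mu'-\Sigma$. Both have mean zero, and the covariance of $\mu'$ is $\Sigma+Y-bb^{\mathsf T}$. Subtracting $bb^{\mathsf T}$ lowers $\Psi$ by at most $4|b|^2$, so
\begin{equation}\label{eq:gain}
\EE\Phi(\mu')-\Phi(\mu)\ge\EE|b|^2+\big(\EE\Psi(\Sigma+Y)-\Psi(\Sigma)\big).
\end{equation}
Both terms are non-negative, which proves convexity.

Suppose that $\mu$ is not regular. If $\|\Sigma\|_{\op}\ge1$, choose $X=\langle v,\hat z\rangle$ with $|v|=1$. Otherwise choose $X=\langle V_0,\hat z\hat z^{\mathsf T}-\Sigma\rangle$ with $V_0$ symmetric and $\|V_0\|_{\HS}=1$. In both cases we can arrange that $X$ has variance $\varsigma^2\ge1$. After changing the sign of $X$ if necessary, there is $t\ge1/2$ such that $S:=\{X\ge t\varsigma\}$ has measure $\pi\ge t^{-3}/12$. For otherwise integration of the tails would give $\EE X^2\le(\frac14+\frac23)\varsigma^2$. Since $t\le C/\kappa$, we have $\pi\ge e^{-p}$, and Cantelli's inequality gives $\pi\le4/5$. Also
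\[
H(\pi,1-\pi)\le\pi\log(e/\pi)\le C\pi t .
\]
Apply \eqref{eq:gain} to the split along $S$. In the first case $\EE|b|^2\ge\pi t^2\ge\pi t/2$. In the second case $\Psi(\Sigma)=\|\Sigma\|_{\HS}^2$. Testing $\Psi(\Sigma+Y)$ with $V=\Sigma+\frac12\one_SV_0$ shows that the last term of \eqref{eq:gain} is at least $\pi(t-\frac14)\ge\pi t/2$.
\end{proof}

For the rest of the section, $\mu$ is the measure of Proposition~\ref{prop:sample}, $a$ is its mean, $Q=Q(\mu)$, and $P:=(Q/M)^{1/2}$.

\begin{definition}[Localization]
Let $L\in\{1,6\}$ and $A:=L(MQ)^{-1/2}$. Let $z\sim\mu$, and let $W$ be an independent standard Brownian motion in $\RR^D$. An observer watches the process $(t\wedge\zeta)Az+W_t$ for $0\le t\le1$, and keeps track of the conditional law $\mu_t$ of $z$, subject to two rules.
\begin{enumerate}
\item Whenever the conditional law is not regular, the observer asks whether $z\in S$, where $S$ is given by Lemma~\ref{lem:reg}. This is repeated at the same instant as long as necessary. An answer of conditional probability $\pi$ is charged $\log(1/\pi)$.
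\item The observer stops, and asks nothing further, as soon as the total charge exceeds $p$, or the conditional law is not a $p$--code, or $t=1$. The time at which this happens is $\zeta$.
\end{enumerate}
\end{definition}

Each answer shrinks the support, so the number of questions is bounded. We take $\mu_t$ right-continuous, so that $\mu_0$ incorporates the answers at time zero. For $t<\zeta$ the measure $\mu_t$ is a regular $p$--code. Let $a_t,\Sigma_t,T_t$ be its mean and central moments. By L\'evy's theorem,
\begin{equation}\label{eq:innov}
B_t:=W_t+\int_0^{t\wedge\zeta}A(z-a_r)\,dr
\end{equation}
is a Brownian motion in the observer's filtration. Between questions and before $\zeta$, the formulas of Bayes and It\^o give the usual equations
\begin{equation}\label{eq:sde}
d\mu_t(w)=\mu_t(w)\langle A(w-a_t),dB_t\rangle,\quad da_t=\Sigma_tA\,dB_t,\quad d\Sigma_t=T_t(A\,dB_t)-\Sigma_tA^2\Sigma_t\,dt .
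\end{equation}

\begin{lemma}\label{lem:loc}
For all $t\in[0,1]$ the following hold.
\begin{enumerate}
\item (Little is learned) $\PP\{\zeta<1\}+\EE|a_t|^2\le CM^{-.01}$ and $\EE\dist(a_1,Z)\le4e^{-p}$.
\item (Linear response) $\big\|\EE[a_t\,|\,B]-a-LPB_t\big\|_{L^2}\le CM^{-.505}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Proof of claim 1.} The total charge never exceeds $2p$, so the answers multiply the mass of an atom by at most $e^{2p}$. Since $\mu$ is balanced, $|A(w-a_t)|^2\le p$ on its support. By \eqref{eq:sde}, $\mu_t(w)/\mu(w)$ is at most $e^{2p}$ times the stochastic exponential of a martingale with quadratic variation at most $p$. Doob's inequality gives
\[
\EE\sup\big(\mu_t(w)/\mu(w)\big)^2\le4e^{5p},
\]
where the supremum is over all conditional laws that occur. Truncating the density of $\mu_1$ at $e^{6p}$ yields the bound on $\dist(a_1,Z)$. Since $\mu$ is an $8p$--code, Cauchy--Schwarz and Markov's inequality show that all conditional laws are $p$--codes with probability at least $1-4e^{-2p}$. Hence $\EE|a_t|^2\le\tau+4e^{-2p}$.

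The conditional laws form a martingale and $\Phi$ is convex. By Lemma~\ref{lem:reg}, the expected total charge is thus at most $C\,\EE\Phi(\mu_1)\le CM^{-.01}p+Ce^{-2p}/\kappa$. Markov's inequality bounds $\PP\{\zeta<1\}$.

\smallskip
\textbf{Proof of claim 2.} At a question, $a_t$ makes a jump of conditional mean zero. The jump of $\Sigma_t$ is a term of conditional mean zero minus a positive semidefinite matrix. The mean-zero jumps are orthogonal to all stochastic integrals against $B$. By It\^o's representation theorem, they vanish upon conditioning on $B$. Set $\Theta_r:=\EE[\Sigma_r\one_{r<\zeta}\,|\,B]$. Since $QA=LP$,
\[
\EE[a_t|B]-a-LPB_t=\int_0^t(\Theta_r-Q)A\,dB_r .
\]
By It\^o's isometry, it remains to prove that for $r<1$,
\begin{equation}\label{eq:goal}
\EE\|(Q-\Theta_r)Q^{-1/2}\|_{\HS}^2\le CM^{-.01}.
\end{equation}

The matrix $\Theta_0$ is deterministic, with $0\preceq\Theta_0\preceq Q$. By claim 1,
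\begin{equation}\label{eq:trace}
\EE\tr(Q-\Theta_r)\le\theta D+\EE|a_r|^2+\PP\{\zeta<1\}\le CM^{-.01}.
\end{equation}
Let $N:=\EE\big[\int_0^{r\wedge\zeta}T_t(A\,dB_t)\,\big|\,B\big]$ and $R:=\Theta_0+N-\Theta_r$. By \eqref{eq:sde} and the description of the jumps, $0\preceq R\preceq Q+N$. As $\EE N=0$, \eqref{eq:trace} gives $\EE\tr R\le CM^{-.01}$. By Lemma~\ref{lem:reg},
\[
\EE\|N\|_{\HS}^2\le C\|A\|_{\op}^2\,\tau\kappa^2\le CM^{-1.32}/p,\qquad \EE\|R\|_{\HS}^2\le CM^{-.89}/p .
\]

We estimate the three terms of $Q-\Theta_r=(Q-\Theta_0)-N+R$ separately. The first contributes at most $\tr(Q-\Theta_0)$ to \eqref{eq:goal}, because $0\preceq Q-\Theta_0\preceq Q$. The second contributes at most $\theta^{-1}\EE\|N\|_{\HS}^2\le CM^{-.31}$. For the third, let $X=R^{1/2}Q^{-1}R^{1/2}$. This matrix has the same eigenvalues as $Q^{-1/2}RQ^{-1/2}\preceq I+Q^{-1/2}NQ^{-1/2}$, so $\|(X-I)_+\|_{\HS}\le\theta^{-1}\|N\|_{\HS}$. Hence
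\[
\EE\|RQ^{-1/2}\|_{\HS}^2=\EE\tr(RX)\le\EE\tr R+\theta^{-1}\,\EE\|R\|_{\HS}\|N\|_{\HS}\le CM^{-.01}+CM^{-.095}.
\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
Write $\approx$ for equality up to an error of $L^2$--norm $CM^{-.505}$. The set $Z$ is convex and contains $a$. So Lemma~\ref{lem:loc} with $L=6$ shows that, for a standard Gaussian vector $g$,
\begin{equation}\label{eq:ball}
\EE\dist(a+tPg,\,Z)\le CM^{-.505},\qquad |t|\le6 .
\end{equation}

Now take $L=1$. Equation \eqref{eq:innov} at time one reads
\[
z=MP(B_1-W_1)+\varrho,\qquad \varrho:=(1-\zeta)z+\int_0^\zeta a_r\,dr .
\]
The conditional mean of $\varrho$ given all the observations is $\int_0^1a_r\,dr$. Therefore Lemma~\ref{lem:loc} gives $\EE|\varrho|^2\le CM^{-.01}$ and $\EE[\varrho|B]\approx a+P\int_0^1B_r\,dr$.

Run the localization successively for independent samples $z_1,\dots,z_M$, using the path $B^{(l)}$ produced by one run as the noise $W^{(l+1)}$ of the next. The vectors $\varrho_l-\EE[\varrho_l|B^{(l)}]$ are orthogonal in $L^2$, since all runs after the $l$-th are functions of $B^{(l)}$ and of the later samples. Their average is thus $\approx0$. The terms $B_1^{(l)}-W_1^{(l)}$ telescope, and we obtain
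\[
2\bar z-a\approx\frac13\Big[\big(a+6PB^{(M)}_1\big)+\big(a-6PW_1^{(1)}\big)+\frac1M\sum_{l=1}^M\Big(a+6P\int_0^1B^{(l)}_r\,dr\Big)\Big].
\]
The right-hand side is a convex combination of vectors to which \eqref{eq:ball} applies.
\end{proof}

\section{Proof of Main Result}\label{sec:pf}

Suppose that many regular graphs embed in low dimension. We first extract a probability measure $\nu$ describing the position of a typical vertex. We then estimate, in two incompatible ways, the probability that two independent points from $\nu$ are at distance almost exactly one.

\subsection{Preliminaries}
We choose a small constant $\varepsilon$, then $\eta$ small in terms of $\varepsilon$, and then $\Delta_0$ large in terms of both. The constants $c,C$ do not depend on these three. For $\Delta<\Delta_0$ the lower bound follows from the theorem of \cite{AT} quoted in the introduction. So let $\Delta\ge\Delta_0$, and set
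\begin{gather*}
p:=10^{-3}\log n,\qquad \Lambda:=\log\Delta,\qquad M:=\lceil\eta\Delta\rceil,\qquad D:=\lfloor\eta^3\Delta p\rfloor,\qquad d:=D-2,\\
\alpha:=\Delta^{-.48},\qquad \gamma:=\Delta^{-.504},\qquad \gamma_1:=\Delta^{-.503}.
\end{gather*}
The exponent in Theorem~\ref{thm:main} is taken so small that $p\ge C_0\Lambda$. Then Section~\ref{sec:loc} applies.

\begin{definition}[Lifting]
For $\xi\in\RR^d$ let $b(\xi):=|\xi|^2-\frac12$. The \emph{lift} of $\xi$ is the vector $\frac12(\sqrt2\,\xi,\ \sqrt\alpha,\ b(\xi)/\sqrt\alpha)\in\RR^D$ if $|b(\xi)|\le\alpha$, and is $0$ otherwise. Let $\calX$ be the set of lifts of the points of $n^{-10}\mathbb Z^d$. The \emph{slack} is the symmetric bilinear form
\[
s(x,y):=x_{d+1}y_{d+2}+x_{d+2}y_{d+1}-\sum_{i\le d}x_iy_i .
\]
\end{definition}

The set $\calX$ is contained in a lattice and in the unit ball, and $\log|\calX|\le n^{.01}$. We have $|s(x,y)|\le|x||y|$. If $x,y$ are non-zero lifts of $\xi,\xi'$, then $4s(x,y)=|\xi-\xi'|^2-1$. On the convex hull of $\calX$,
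\begin{equation}\label{eq:lift}
\langle x,y\rangle+s(x,y)=(x_{d+1}+x_{d+2})(y_{d+1}+y_{d+2})\le\alpha .
\end{equation}
For measures $\lambda,\lambda'$ we write $s(\lambda,\lambda')$ and $s_\pm(\lambda,\lambda')$ for the integrals of $s$ and $s_\pm$ against $\lambda\otimes\lambda'$. Points are identified with Dirac masses.

\begin{definition}[Descriptions]
A random variable $u$ is \emph{generated from} $x$ if it is obtained from $x$ by a Markov kernel with finite range, using fresh randomness. A \emph{description} of a pair $(x,y)$ is a pair $(u,v)$ with $u$ generated from $x$ and $v$ generated from $y$. Its \emph{cost} is $I(x;u)+I(y;v)$. We write $\EE_\otimes$ and $\PP_\otimes$ for the product of the laws of $u$ and $v$.
\end{definition}

In the next lemma we condition on a few random vertices. This is the correlation rounding technique (see \cite{RT}), and these vertices play a role similar to that of the seeds in \cite{AT}. The second assertion is a relative of the entropy inequalities in \cite{BS}.

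\begin{lemma}[Edge distribution]\label{lem:edge}
Suppose that at least $e^{-n}|\dreg|$ graphs in $\dreg$ satisfy \eqref{eq:spec} and have sphericity at most $d$. Then there is a random pair $(x,y)\in\calX^2$, with both marginals equal to a measure $\nu$, such that:
\begin{enumerate}
\item (Signs of the slack) $s(x,y)\le\gamma$ always, $s_-(\nu,\nu)\le e^{-100p}$, and $\nu(\{0\})\le\varepsilon$.
\item (Entropy inequality) For every description $(u,v)$ of cost $J$ and every function $0\le\psi\le2p$,
\begin{equation}\label{eq:entropy}
\EE\psi(u,v)\le\log\EE_\otimes e^{\psi(u,v)}+\frac{2J+C\Lambda}{\Delta}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be uniform on the set of graphs in question. For each of them fix an embedding with $\sum\xi_i=0$. By \eqref{eq:spec} and the Poincar\'e inequality, the average $\bar b$ of the numbers $b(\xi_i)$ is at most $C/\sqrt\Delta$. On the other hand,
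\[
b(\xi_i)+\bar b=\frac1n\sum_j\big(|\xi_i-\xi_j|^2-1\big)\ge-\frac{\Delta+1}{n}.
\]
So the average of $|b(\xi_i)|$ is at most $C/\sqrt\Delta$. Round $\xi_i$ to $n^{-10}\mathbb Z^d$, and let $x_i\in\calX$ be the lift of the result. At most a fraction $C\Delta^{-.02}$ of the $x_i$ vanish. We have $s(x_i,x_j)\le n^{-9}$ on edges, and $s(x_i,x_j)\ge-n^{-9}$ for non-adjacent $i\ne j$.

Let $z_1,z_2,\dots$ be the values of $x_i$ at independent uniform indices. This sequence is exchangeable, so
\[
I(z_{m+1};z_{m+2}\,|\,z_{\le m})=H(z_{m+1}|z_{\le m})-H(z_{m+2}|z_{\le m+1}).
\]
These quantities sum to at most $n^{.01}$, and one of them with $m\le\sqrt n$ is at most $n^{-.49}$. Also $H(z_{\le m})\le n^{.51}$. By the inequalities of Markov and Pinsker, we can condition on a value of $z_{\le m}$ for which
\[
H(G)\ge\log|\dreg|-2n
\]
and the law of $(z_{m+1},z_{m+2})$ is within $n^{-.2}=e^{-200p}$ of $\nu\otimes\nu$ in total variation. Here $\nu$ is the conditional law of $z_{m+1}$. We work under this conditioning, and let $(x,y)=(x_i,x_j)$ for a uniform directed edge $(i,j)$ of $G$. By regularity both marginals equal $\nu$. The first assertion follows, since $s_-(\nu,\nu)\le n^{-.2}+n^{-9}+(\Delta+1)/n$.

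For the second assertion, let $N=\Delta n/2$. The enumeration formula of \cite{MW} states that $|\dreg|=e^{O(\Delta^2)}(2N)!/(N!\,2^N\Delta!^n)$ for $\Delta=o(\sqrt n)$. By Stirling's formula,
\[
H(G)\ge\log\frac{(n^2/2)^N}{N!}-Cn\Lambda .
\]
Apply the two kernels independently to every $x_i$, obtaining $O=(u_i,v_i)_{i\le n}$. Conditional independence, and concavity of mutual information in the input law, give $I(G;O)\le nJ$. Put $w_{ij}=\exp\frac12(\psi(u_i,v_j)+\psi(u_j,v_i))$. By the Gibbs variational inequality,
\[
H(G|O)+N\,\EE\psi(u,v)\le\EE\log\sum_{G'\in\dreg}\prod_{\{i,j\}\in E(G')}w_{ij}
\le\EE\log\frac{\big(\frac12\sum_{i,j}e^{\psi(u_i,v_j)}\big)^N}{N!}.
\]
The expectation of $n^{-2}\sum_{i,j}e^{\psi(u_i,v_j)}$ is at most $\EE_\otimes e^\psi+e^{-198p}\le(1+1/\Delta)\,\EE_\otimes e^\psi$. Jensen's inequality completes the proof.
\end{proof}

From now on $(x,y)$ and $\nu$ are as in Lemma~\ref{lem:edge}. Define the set of \emph{contacts}
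\[
\calC:=\big\{(z,z')\in(\calX\setminus\{0\})^2:\ s(z,z')\le\gamma_1\big\}.
\]
The next two propositions are proved in the remaining subsections.

\begin{proposition}[Few contacts]\label{prop:few}
$\nu^{\otimes2}(\calC)<\min(.99,\,e^{-p/\Delta})$.
\end{proposition}

\begin{proposition}[Many contacts]\label{prop:many}
$\nu^{\otimes2}(\calC)\ge\min(.99,\,e^{-p/\Delta})$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound was proved in Section 2. The two propositions contradict each other, so the hypothesis of Lemma~\ref{lem:edge} is false. By Lemma~\ref{lem:spec}, $\PP\{\Sph(G)\le d\}\le e^{-n}+1/n$. Finally, $d\ge10^{-4}\eta^3\Delta\log n$.
\end{proof}

\subsection{Few contacts}

\begin{lemma}\label{lem:mean}
If $\lambda\le e^{2p}\nu$ is a probability measure with $\lambda(\{0\})=0$, then $s(\lambda,\lambda)>4\gamma_1$.
\end{lemma}

\begin{proof}
Suppose not. Since $s_-(\lambda,\lambda)\le e^{-96p}$, we have $\iint|s|\,d\lambda\,d\lambda\le C\gamma_1$. Let $\xi$ be the random point whose lift has law $\lambda$, and put $z=\xi-\EE\xi$. Then $|z|\le2$ and
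\[
4s=b(z)+b(z')-2\langle z,z'\rangle .
\]
Averaging over $z'$ gives $\EE|b(z)+\EE b(z)|\le C\gamma_1$, whence $\EE|b(z)|\le C\gamma_1$. Condition on an event $\{|b(z)|\le C\gamma_1\}$ of probability at least $1/2$. Then $|z|\ge1/2$. Also $\langle z,z'\rangle\le C\gamma_1$ unless $s<-\gamma_1$, which has probability at most $e^{-p}$. Apply Lemma~\ref{lem:moments} to $z/2$, with $j$ the largest odd integer not exceeding $p/\Lambda$. It gives $\gamma_1\ge c(\Delta\Lambda)^{-1/2}$, which is false.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
All non-zero lifts have the same $(d+1)$-st coordinate. So $s$ is negative semidefinite on signed measures of total mass zero on $\calX\setminus\{0\}$.

Suppose first that $\nu^{\otimes2}(\calC)\ge e^{-p/\Delta}$. We use dependent random choice. Sample $y_1,\dots,y_\Delta$ independently from $\nu$, and let $S$ be the set of points in contact with all of them. Then $\EE\nu(S)\ge e^{-p}$, so $\nu(S)\ge e^{-p}/2$ with probability at least $e^{-p}/2$. The probability that $s(y_i,y_j)<-1/\Delta$ for some $i\ne j$ is at most $\Delta^3e^{-100p}$. Fix a sample for which the first event occurs and the second does not. Let $\lambda=\nu(\cdot|S)$, and let $\lambda'$ be the empirical measure of the sample. Then
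\[
s(\lambda,\lambda)\le2s(\lambda,\lambda')-s(\lambda',\lambda')\le2\gamma_1+2/\Delta,
\]
contrary to Lemma~\ref{lem:mean}.

Suppose next that $\nu^{\otimes2}(\calC)\ge.99$. Let $z,z'$ be independent with law $\nu_*:=\nu(\cdot\,|\,\calX\setminus\{0\})$. Choose a positive function $w$ minimizing $\EE K-2\EE\log w(z)$, where
\[
K(z,z'):=w(z)w(z')\big(s(z,z')_++\gamma_1\big).
\]
Stationarity gives $\EE[K|z]=1$. It follows that $(\EE w)^2\ge1/2$ and $w\le1/(\gamma_1\EE w)\le2/\gamma_1$. Let $K'$ be the same kernel with $s$ in place of $s_+$. Then $\|K-K'\|_{L^3}\le4\gamma_1^{-2}e^{-33p}\le e^{-p}$.

The form $K'$ has at most one positive eigenvalue, and $\EE K'>0$. By the reverse Cauchy--Schwarz inequality, the kernel
\[
R:=\EE[K'|z]\,\EE[K'|z']/\EE K'-K'
\]
is positive semidefinite. So is its pointwise cube, and hence $\EE R^3\ge0$. Since $\|R-(1-K)\|_{L^3}\le Ce^{-p}$ and $K\ge0$, we get $\|R\|_{L^3}\le2^{1/3}\|R_+\|_{L^3}\le1.5$, and thus $\|K\|_{L^3}\le3$. By H\"older's inequality $\EE K\one_{\calC^c}\le1/2$. Therefore
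\[
\tfrac12\le\EE K\one_\calC\le2\gamma_1(\EE w)^2 .
\]
The measure $\lambda=w\nu_*/\EE w$ then satisfies $\lambda\le4\nu_*\le8\nu$ and $s(\lambda,\lambda)\le(\EE w)^{-2}\le4\gamma_1$. This again contradicts Lemma~\ref{lem:mean}.
\end{proof}

\subsection{Compression}
Proposition~\ref{prop:sample} requires a balanced measure. We obtain one by shrinking some of the vectors, in the spirit of Forster's scaling \cite{Forster}.

\begin{lemma}[Balancing]\label{lem:bal}
Let $z$ be a map from a finite set to the unit ball of $\RR^D$, and let $\mu$ be a probability measure on that set. All functions $\phi$ below take values in $[0,\Lambda]$.
\begin{enumerate}
\item There is $\phi$ with $\mu\{\phi>0\}\le\eta$ such that the law of $e^{-\phi}z$ under $\mu$ is balanced.
\item For every $\beta\ge2\Lambda/p$ there are $\phi^\beta$ and a probability measure $\mu^\beta\le e^p\mu$ with the following properties. For each probability measure $\mu'\ll\mu$, the law of $e^{-\phi^\beta}z$ under $\frac12(\mu^\beta+\mu')$ is balanced, and
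\begin{equation}\label{eq:phi}
\int\phi^\beta\,d\mu'\le\beta\KL(\mu'\|\mu)+\beta+1 .
\end{equation}
Moreover, $\sum_l\beta_l\KL(\mu^{\beta_l}\|\mu)\le2\Lambda$ whenever $\beta_{l+1}\ge2\beta_l$ for all $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\mu$ has full support. For a probability measure $\pi$ put
\[
Q=\theta I+\int e^{-2\phi}zz^{\mathsf T}d\pi,\qquad
\ell=\frac{e^{-2\phi}\langle z,Q^{-1}z\rangle}{\eta Mp},\qquad
F(\pi,\phi)=\frac{\log\det(Q/\theta)}{2\eta Mp}+\int\phi\,d\pi .
\]
The function $F$ is concave in $\pi$, and convex in $\phi$ by the Cauchy--Binet formula. Its gradients in $\pi$ and $\phi$ are $\phi+\ell/2$ and $(1-\ell)\pi$. As $D\le\eta^2Mp$, we have $\int\ell\,d\pi\le\eta$ and $F(\pi,0)\le\frac12\log(1+M^{.01}/\eta)\le\Lambda$. Note also that $\ell<1$ wherever $\phi=\Lambda$. So if $\pi$ has full support and $\phi$ minimizes $F(\pi,\cdot)$, then $\ell\le1$, with equality where $\phi>0$. In particular $\pi\{\phi>0\}\le\eta$. Taking $\pi=\mu$ proves the first assertion.

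For the second, let $(\mu^\beta,\phi^\beta)$ be a saddle point of $F(\pi,\phi)-\beta\KL(\pi\|\mu)$. Optimality in $\pi$ gives
\[
\mu^\beta=Z_\beta^{-1}e^{(\phi^\beta+\ell/2)/\beta}\mu,\qquad Z_\beta\ge1 .
\]
Thus $\mu^\beta$ has full support, $\ell\le1$ everywhere, and $\mu^\beta\le e^p\mu$. Passing to $\frac12(\mu^\beta+\mu')$ leaves $Q$ at least half as large, so the resulting law is balanced. Since $\mu^\beta\{\phi^\beta=0\}\ge1/2$, we have $\int e^{\phi^\beta/\beta}d\mu\le Z_\beta\le2e^{1/(2\beta)}$. The Gibbs inequality gives \eqref{eq:phi}.

Finally, the saddle value $g(\beta)$ is defined for all $\beta>0$, is non-increasing, and lies in $[0,\Lambda]$. Using $\mu^\beta$ as a competitor gives $g(\beta/2)\ge g(\beta)+\frac\beta2\KL(\mu^\beta\|\mu)$, and these inequalities telescope.
\end{proof}

We write $\nu'\preceq\nu$ if $\int f\,d\nu'\le\int f\,d\nu$ for every convex $f$. Since $s_-$ is convex in each variable,
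\begin{equation}\label{eq:cx}
s_-(\nu',\nu'')\le e^{-100p}\qquad\text{whenever }\nu',\nu''\preceq\nu .
\end{equation}
We also set $\sigma(\lambda,\lambda'):=\gamma+s_+(\lambda,\lambda')$.

\begin{lemma}[Compression]\label{lem:comp}
Let $h>0$, let $\nu'\preceq\nu$ be finitely supported, and let $U$ be a finitely valued random variable. Suppose that $U$ determines probability measures $\lambda_U$ and $\mu_U$, with $\EE\lambda_U=\nu$ and $\mu_U\le e^{2p}\nu'$, and a function $\phi_U$ with values in $[0,\Lambda]$. Put $z_U(Y):=\gamma Y/\sigma(\lambda_U,Y)$, and suppose that the law of $e^{-\phi_U}z_U$ under $\mu_U$ is always balanced. Then there is $u$ generated from $U$ such that, with $\lambda_u:=\EE[\lambda_U|u]$,
\[
I(U;u)\le M\Big(\EE\KL(\mu_U\|\nu')+\log\Big(1+\frac{2\Lambda}h\Big)\Big),\qquad
\EE\int e^{-\phi_U(Y)}\,\frac{\sigma(\lambda_u,Y)}{\sigma(\lambda_U,Y)}\,d\mu_U(Y)\le5e^h .
\]
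\end{lemma}

\begin{proof}
Let $\omega(Y)=e^{-\phi_U(Y)}\gamma/\sigma(\lambda_U,Y)\in[\Delta^{-2},1]$. Given $U$, sample $Y_1,\dots,Y_M$ independently from $\mu_U$. Round $\omega(Y_l)$ up to an integer power $\omega_l$ of $e^{-h}$, and let $u=(Y_l,\omega_l)_{l\le M}$. Then $I(U;u)\le M\,I(U;Y_1,\omega_1)$, which gives the first bound.

Since $2\alpha\le M^{-.46}$, \eqref{eq:lift} and \eqref{eq:cx} show that the law of $\omega(Y)Y$ under $\mu_U$ is an $8p$--code. Let $\varrho$ be the distance estimated in Proposition~\ref{prop:sample}, so that $\EE\varrho\le\gamma$. On the corresponding set $Z$, the functional $s(\xi,\cdot)$ is at least $-e^{8p}s_-(\xi,\nu')$. Hence, simultaneously for all $\xi$ in the unit ball,
\[
\int\omega(Y)\,s(\xi,Y)_+\,d\mu_U(Y)\le\frac2M\sum_l\omega_l\,s(\xi,Y_l)_++\varrho+2e^{8p}s_-(\xi,\nu').
\]
Integrate over $\xi\sim\lambda_u$ and take expectations. The last term contributes at most $\gamma$ by \eqref{eq:cx}. Since $(Y_l,\omega_l)$ is a function of $u$,
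\[
\EE\,\omega_l\,s_+(\lambda_u,Y_l)=\EE\,\omega_l\,s_+(\lambda_U,Y_l)\le e^h\gamma .
\]
So $\EE\int\omega\,s_+(\lambda_u,\cdot)\,d\mu_U\le4e^h\gamma$, which implies the second bound.
\end{proof}

\subsection{An accurate description}
For a description $(u,v)$, let $\lambda_u$ and $\lambda_v$ be the conditional laws of $x$ given $u$ and of $y$ given $v$. Define the \emph{defect} as the random variable
\[
\df(u,v):=s_+(\lambda_u,\lambda_v)+s_+(\lambda_u,y)+s_+(x,\lambda_v).
\]
Our aim here is a description of cost $O(Mp)$ and defect of order $\gamma$. Rounding $x$ and $y$ to that precision could cost about $D\Lambda$, which is too much. Instead, we alternate between gaining a constant factor in precision and compressing.

Call a description \emph{cheap} if its cost is at most $\sqrt\eta\,\Delta p$. For a cheap description and a set $S$ of its values, \eqref{eq:entropy} with $\psi=p\one_S$ shows that
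\begin{equation}\label{eq:rare}
\PP_\otimes(S)\le e^{-p}\quad\Longrightarrow\quad\PP(S)\le3\sqrt\eta .
\end{equation}
In particular, this applies to the set where the density $d\PP/d\PP_\otimes$ exceeds $e^p$.

\begin{corollary}\label{cor:comp}
Let $(U,V)$ be a cheap description, and let $m=\lceil1/\varepsilon\rceil$. Let $Y_1,\dots,Y_m$ be functions of $V$ with laws $\preceq\nu$, and let $Y$ be one of them, selected as a function of $(U,V)$. Then there is $u$ generated from $U$ with $I(U;u)\le3Mp$ and
\[
\PP\{\sigma(\lambda_u,Y)>\varepsilon^{-1}\sigma(\lambda_U,Y)\}\le C\varepsilon .
\]
The same holds with the roles of $x$ and $y$ exchanged.
\end{corollary}

\begin{proof}
Let $\nu'$ be the average of the laws of the $Y_r$. Let $\calE$ be the event that the density of $(U,V)$ is at most $e^p$. Set
\[
\mu_U=\PP(Y\in\cdot\,,\ \calE\,|\,U)+\PP(\calE^c|U)\,\nu'\le(me^p+1)\,\nu' .
\]
Take $\phi_U$ from the first part of Lemma~\ref{lem:bal}, and apply Lemma~\ref{lem:comp} with $h=1$. By \eqref{eq:rare}, the event $\calE\cap\{\phi_U(Y)=0\}$ has probability at least $1-4\sqrt\eta$. Given $U$, the variable $u$ is independent of $(Y,\calE)$. Markov's inequality gives the result.
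\end{proof}

\begin{lemma}[Refinement]\label{lem:refine}
Let $\lambda$ be a probability measure on $\calX$, and let $1/\delta\ge2$ be an integer. There is a finitely supported $\lambda'\preceq\lambda$ such that independent $z\sim\lambda$ and $\xi\sim\lambda'$ satisfy
\[
I\big(z;(1-\delta)z+\delta\xi\big)\le2D\log(1/\delta).
\]
\end{lemma}

\begin{proof}
Let $z_0,z_1,\dots$ be independent with law $\lambda$. Put $\xi_0=z_0$ and $\xi_{j+1}=(1-\delta)z_{j+1}+\delta\xi_j$. The law of $\xi_j$ is $\preceq\lambda$. Its support lies in the unit ball and in a fixed lattice dilated by $\delta^j$, so $H(\xi_j)\le jD\log(1/\delta)+O(1)$ as $j\to\infty$. Hence $I(z_{j+1};\xi_{j+1})=H(\xi_{j+1})-H(\xi_j)$ obeys the stated bound for some $j$.
\end{proof}

\begin{lemma}[Improvement]\label{lem:improve}
Let $(u_r,v_r)$, $r\le m=\lceil1/\varepsilon\rceil$, be descriptions of cost at most $6Mp$, independent given $(x,y)$. They can be coupled with a description $(u,v)$ of cost at most $6Mp$ so that, with probability at least $1-C\varepsilon$,
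\[
\df(u,v)\le\tfrac14\min_r\df(u_r,v_r)+C\varepsilon^{-3}\gamma .
\]
\end{lemma}

\begin{proof}
Let $1/\delta=\lceil\varepsilon^{-4}\rceil$. Generate $\xi_r$ from $u_r$, with the law given by Lemma~\ref{lem:refine} for $\lambda_{u_r}$, and likewise $\xi_r'$ from $v_r$. Set
\[
\hat x_r=(1-\delta)x+\delta\xi_r,\quad \hat y_r=(1-\delta)y+\delta\xi_r',\quad U=(u_r,\hat x_r)_{r\le m},\quad V=(v_r,\hat y_r)_{r\le m}.
\]
The description $(U,V)$ has cost at most $m(6Mp+4D\log(1/\delta))$, so it is cheap. Let $(\hat x,\hat y)$ be the pair $(\hat x_r,\hat y_r)$ of least slack, and put $w=\sigma(\hat x,\hat y)$. Expand $s(\hat x_r,\hat y_r)$ by bilinearity, and use $s(x,y)\le\gamma$ and the convex order. This bounds the conditional mean of $w$, given $x,y$ and all $(u_r,v_r)$, by $2\gamma+\delta\min_r\df(u_r,v_r)$. By Markov's inequality, it suffices to achieve $\df(u,v)\le C\varepsilon^{-2}w$ with probability $1-C\varepsilon$.

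Generate $u$ from $U$ by Corollary~\ref{cor:comp} with $Y=\hat y$. Let $\bar x=\EE[x|u]$ and $X=\frac12(\bar x+\hat x)$. Generate $v$ from $V$ by the symmetric form of the corollary, applied to the description $((U,u),V)$ and the vector $X$. Then $(u,v)$ has cost at most $6Mp$. With probability $1-C\varepsilon$,
\begin{equation}\label{eq:two}
\sigma(\lambda_u,\hat y)\le\varepsilon^{-1}\sigma(\lambda_U,\hat y),\qquad
\sigma(X,\lambda_v)\le\varepsilon^{-1}\sigma(X,\lambda_V).
\end{equation}

Let $\pi_r$ be the law of $\xi_r$ given $U$, and $\pi'_r$ the law of $\xi'_r$ given $V$. Pick one random measure from each of the lists
\[
\lambda_u,\ \bar x,\ \hat x_r,\ \xi_r,\ \pi_r\ \ (r\le m)\qquad\text{and}\qquad\lambda_v,\ \hat y_r,\ \xi'_r,\ \pi'_r\ \ (r\le m).
\]
By data processing, the resulting pair is a cheap description, and both of its members have expectation $\preceq\nu$. By \eqref{eq:cx} and \eqref{eq:rare}, we have $s_-\le\gamma$ for all these pairs, outside an event of probability $Cm^2\sqrt\eta\le\varepsilon$. Assume this and \eqref{eq:two}.

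If $\hat z=(1-t)z+tz'$ with $0\le t\le1/2$, then
\begin{equation}\label{eq:unmix}
s(z,\cdot)_+\le2s(\hat z,\cdot)_++s(z',\cdot)_- .
\end{equation}
Apply this to $\hat x_r$ and average over the law of $(x,\xi_r)$ given $U$. This gives $s_+(\lambda_U,\cdot)\le2s_+(\hat x_r,\cdot)+s_-(\pi_r,\cdot)$, and the same holds on the other side. Consequently $\sigma(\lambda_U,\hat y)$ and $\sigma(\hat x,\lambda_V)$ are at most $Cw$. By \eqref{eq:two}, $\sigma(\lambda_u,\hat y)\le Cw/\varepsilon$. Applying \eqref{eq:unmix} and its averaged form to $\hat y$, we get
\[
s_+(\lambda_u,y)\le Cw/\varepsilon,\qquad s_+(\lambda_u,\lambda_V)\le Cw/\varepsilon .
\]
By convexity $\sigma(X,\lambda_V)\le Cw/\varepsilon$, so $\sigma(X,\lambda_v)\le Cw/\varepsilon^2$ by \eqref{eq:two}. Applying \eqref{eq:unmix} to $X$ bounds both $s_+(\bar x,\lambda_v)$ and $s_+(\hat x,\lambda_v)$ by $Cw/\varepsilon^2$. Applying it to $\hat x$ gives the same bound for $s_+(x,\lambda_v)$. Finally,
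\[
s_+(\lambda_u,\lambda_v)=s(\bar x,\lambda_v)+s_-(\lambda_u,\lambda_v)\le Cw/\varepsilon^2 . \qedhere
\]
\end{proof}

Iterating this lemma would accumulate its failure probabilities. We avoid that by passing to an equilibrium.

\begin{lemma}\label{lem:accurate}
Some description of cost at most $6Mp$ satisfies $\PP\{\df(u,v)\le\varepsilon^{-4}\gamma\}\ge1-C\varepsilon$.
\end{lemma}

\begin{proof}
The \emph{rank} of a description is the least integer $R\ge0$ with $\df(u,v)\le2^R\varepsilon^{-4}\gamma$. It is a bounded random variable. Consider the symmetric zero-sum game in which each player picks a description of cost at most $6Mp$. Both descriptions are generated independently from the same $(x,y)$, and the smaller rank wins. The payoff is bilinear in the conditional laws of the two ranks given $(x,y)$, which lie in a bounded finite-dimensional set. By the minimax theorem there is a finite mixture of descriptions whose rank $R_0$ satisfies
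\[
\PP\{R<R_0\}\le\PP\{R_0<R\}+\varepsilon
\]
against the rank $R$ of every other mixture.

Draw $m$ further independent copies from this mixture, with ranks $R_1,\dots,R_m$. Apply Lemma~\ref{lem:improve} to them, and let $R$ be the rank of the result. With probability $1-C\varepsilon$ we have $R\le\max(\min_{r\ge1}R_r-1,\,0)$. By exchangeability, $\min_{r\ge1}R_r\le R_0$ with probability at least $1-\varepsilon$. So with probability $1-C\varepsilon$, either $R<R_0$ or $R=R_0=0$. It follows that $\PP\{R_0<R\}\le C\varepsilon$. Hence $\PP\{R<R_0\}\le C\varepsilon$, and so $\PP\{R_0=0\}\ge1-C\varepsilon$. Some member of the mixture is as required.
\end{proof}

\subsection{Many contacts}
It remains to compress the description of Lemma~\ref{lem:accurate} until its two halves are nearly independent.

\begin{proof}[Proof of Proposition~\ref{prop:many}]
Take that description, and sample $X_0\sim\lambda_u$ and $Y_0\sim\lambda_v$. Then $(X_0,Y_0)$ is a description of cost at most $6Mp$ with marginals $\nu$. Since $1\le\sigma/\gamma\le\Delta$, Jensen's inequality gives
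\begin{equation}\label{eq:start}
\EE\log\big(\sigma(X_0,Y_0)/\gamma\big)\le\log(1+\varepsilon^{-4})+C\varepsilon\Lambda\le C\varepsilon\Lambda .
\end{equation}
Let $\calE$ be the event that the density of $(X_0,Y_0)$ is at most $e^p$. By \eqref{eq:rare}, $\PP(\calE^c)\le\varepsilon$.

Put $q=\max(1/\varepsilon,\,p/\Delta)$. Define $\beta_0<\dots<\beta_L$ by
\[
\beta_L=\Lambda/q,\qquad\beta_{l}=\sqrt\eta\,\beta_{l+1},\qquad 2\Lambda/p\le\beta_0<2\Lambda/(\sqrt\eta\,p).
\]
Since $\beta_L/\beta_0\le\Delta$, we have $L+1\le\varepsilon\Lambda$. For each $X$ in the support of $\nu$, apply the second part of Lemma~\ref{lem:bal} to the measure $\nu$ and the map $Y\mapsto\gamma Y/\sigma(X,Y)$. This gives $\mu_X^\beta$ and $\phi_X^\beta$. The numbers $k_l:=\int\KL(\mu_X^{\beta_l}\|\nu)\,d\nu(X)$ satisfy $\sum_l\beta_lk_l\le2\Lambda$.

We construct descriptions $(X_l,Y_l)$, $l\le L+1$, by applying $\nu$--preserving kernels to one coordinate at a time. At every stage, the law of the pair restricted to $\calE$ thus has a density $f\le e^p$ with respect to $\nu\otimes\nu$. Let $J_l$ be the cost of $(X_l,Y_l)$, and set $\iota_l=1+J_l/\Delta$.

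Given $(X,Y)=(X_l,Y_l)$, let $\mu'_X=\big(f(X,\cdot)+\PP(\calE^c|X)\big)\nu$. By \eqref{eq:entropy} with $\psi=\log(1+f)$,
\[
\EE\KL(\mu'_X\|\nu)\le\EE\log(1+f(X,Y))+\EE_\otimes\log(1+f)\le C\iota_l .
\]
Apply Lemma~\ref{lem:comp} with
\[
U=X,\quad\lambda_U=\delta_X,\quad\nu'=\nu,\quad\mu_U=\tfrac12(\mu_X^{\beta_l}+\mu'_X),\quad\phi_U=\phi_X^{\beta_l},\quad h=\beta_l,
\]
and sample $X_{l+1}$ from the resulting measure $\lambda_u$. Then $X_{l+1}$ has law $\nu$, and
\begin{equation}\label{eq:cost}
I(x;X_{l+1})\le CM\big(\iota_l+k_l+\sqrt{\Lambda/\beta_l}\big).
\end{equation}
Since $\PP(Y\in\cdot\,,\calE|X)\le\mu'_X\le2\mu_U$, Jensen's inequality and \eqref{eq:phi} give
\begin{equation}\label{eq:loss}
\EE\Big[\one_\calE\log\frac{\sigma(X_{l+1},Y)}{\sigma(X,Y)}\Big]\le\EE\int\phi_X^{\beta_l}\,d\mu'_X+\log(1+10e^{\beta_l})\le C+C\beta_l\iota_l .
\end{equation}
By data processing, the pair $(X_{l+1},Y_l)$ has cost at most $J_l$. Applying the same step to its second coordinate produces $Y_{l+1}$, with the same two estimates.

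By \eqref{eq:cost}, $\iota_{l+1}\le1+C\eta(\iota_l+k_l+\sqrt{\Lambda/\beta_l})$. Therefore $S:=\sum_{l\le L}\beta_l\iota_l$ satisfies
\[
S\le\beta_0\iota_0+2\beta_L+C\sqrt\eta\,(S+\Lambda).
\]
Here $\iota_0\le C\eta p$, so $\beta_0\iota_0\le C\sqrt\eta\,\Lambda$. Also $\beta_L\le\varepsilon\Lambda$. Thus $S\le C\varepsilon\Lambda$.

Let $(X,Y)=(X_{L+1},Y_{L+1})$. By \eqref{eq:cost} and the bounds on $S$ and $\beta_Lk_L$, its cost is at most $CM\Lambda/\beta_L\le C\eta q\Delta$. Adding \eqref{eq:start} and the estimates \eqref{eq:loss}, we find that
\[
\EE\big[\one_\calE\log(\sigma(X,Y)/\gamma)\big]\le C\varepsilon\Lambda .
\]
Since $\log(\gamma_1/\gamma)=\Lambda/1000$ and $\nu(\{0\})\le\varepsilon$, Markov's inequality gives $\PP\{(X,Y)\in\calC\}\ge1-C\varepsilon$. Now \eqref{eq:entropy} with $\psi=t\one_\calC$, where $0\le t\le2p$, reads
\[
t(1-C\varepsilon)\le\log\big(1+(e^t-1)\,\nu^{\otimes2}(\calC)\big)+C\eta q .
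\]
If $q=1/\varepsilon$, take $t=1$ to obtain $\nu^{\otimes2}(\calC)\ge1-C\varepsilon\ge.99$. If $q=p/\Delta$, take $t=q$. The logarithm is then at least $q/2\ge\log2$, so $\nu^{\otimes2}(\calC)\ge e^{-p/\Delta}$.
\end{proof}

\end{document}
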